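\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\F}{\mathcal F}
\newcommand{\Proj}{\mathcal P}
\newcommand{\I}{\mathcal I}
\newcommand{\h}{\mathfrak h}
\newcommand{\Diffp}{\mathsf{Diff}^{\infty}_+(\mathbb S^1)}
\newcommand{\Vect}{\mathsf{Vect}(\mathbb S^1)}
\newcommand{\Hol}{\mathsf{Hol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Finsler 2-manifolds with maximal holonomy:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In this paper we give an elementary proof of a theorem of Muzsnay and
  Nagy: for a class of projectively flat Finsler surfaces of constant
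  curvature, including the Funk plane and the non-Riemannian
  Bryant--Shen spheres, the holonomy group is dense in the group of
  orientation preserving diffeomorphisms of the circle. The proof
  combines a formula for the holonomy of thin rectangles with a nearest
  point argument. It uses neither infinite dimensional Lie theory nor
  the simplicity of the diffeomorphism group.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\em Mathematics Subject Classification:} 53C29,
  53B40, 58D05.}
\footnotetext{{\em Key words and phrases:} Finsler holonomy,
  projectively flat metrics, circle diffeomorphisms, Ekeland's
  principle.}}

\section{Introduction}

Parallel translation around the loops based at a point of a Riemannian
or Finslerian manifold produces a group of transformations of the unit
tangent sphere, the holonomy group. For a simply connected Riemannian
manifold it is a compact Lie group, by a theorem of Borel and
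Lichnerowicz \cite{BL}. Finslerian parallel translation is nonlinear,
and the group can be much larger.

Muzsnay and Nagy \cite{MN} were the first to identify infinite
dimensional examples. They proved that for a class of projectively flat
surfaces of constant curvature the closure of the holonomy group is
$\Diffp$. They compute covariant derivatives of the curvature and then
apply three general results: the tangency of the infinitesimal holonomy
algebra to the holonomy group (see \cite{MNtan}), the convergence of
product integrals in regular Fr\'echet Lie groups \cite{Omori}, and
Herman's theorem that $\Diffp$ is simple \cite{Herman}. Hubicska and
Muzsnay reworked the tangency theory in \cite{HM} and treated Randers
surfaces in \cite{HMRanders}. Mezrag and Muzsnay \cite{MM} extended the
theorem to all dimensions by the same scheme, with Thurston's simplicity
theorem in place of Herman's.

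Here we prove the theorem of \cite{MN} without these three results, and
without covariant derivatives or the exponential map of $\Diffp$. There
are two main steps. First, on each tangent plane the curvature is a
Hamiltonian vector field of the energy. Parallel translation preserves
the energy, so it only rescales this field by a Jacobian. This gives an
explicit formula for the variation of the holonomy of a thin rectangle
(Proposition \ref{rect}). Second, a subgroup of $\Diffp$ whose tangent
vector fields are dense is itself dense (Proposition \ref{dense}),
because any approximation of a nearby diffeomorphism can be improved by
a small move towards it. Apart from calculus and Fourier series, we
quote only the textbook formulas of Section \ref{prelim}.

Several ingredients are borrowed. The generation of all Fourier modes
from those of order at most two, which come from the curvature and its
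first two derivatives, is taken from \cite{MN}. Lemma \ref{algebra} is
an easy variant of the result of \cite{HM} that the tangent fields of a
subgroup form a Lie algebra. The link between holonomy and transported
curvature goes back to Ambrose and Singer \cite{AS}. Proposition
\ref{dense} is a statement of Chow--Rashevskii type; for such results
about flows see \cite[Theorem D]{HL}, \cite{KM}, \cite[Theorem 6.2]{KL}
and \cite[Theorem 2.5]{GR}. Our proof of it adapts the support point
method of Bishop--Phelps and Browder \cite{Browder}, in the form given
to it by Ekeland \cite{Ekeland}.

\section{Preliminaries}
\label{prelim}

Let $(M,\F)$ be a Finsler $2$-manifold and $E=\frac12\F^2$ its energy.
We work on $TM\setminus\{0\}$ in induced coordinates $(x^i,y^i)$, and
subscripts $x^i$, $y^i$ denote partial derivatives. For the facts
recalled in this section see \cite{ChSh}.

If $G^i$ are the geodesic coefficients, the \emph{horizontal lifts} of
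the coordinate vector fields are
$D_k=\partial_{x^k}-G^i_{y^k}\partial_{y^i}$. Their flows are the
parallel translations along the coordinate lines. Parallel translation
preserves $E$. The \emph{curvature vector field} is $\xi=[D_1,D_2]$, and
the flag curvature is the constant $\lambda$ precisely when
\begin{equation}
  \label{curv}
  \xi=\lambda\big(E_{y^1}\partial_{y^2}-E_{y^2}\partial_{y^1}\big).
\end{equation}

The manifold is (locally) \emph{projectively flat} if it is covered by
\emph{adapted} charts, in which the geodesics are straight lines. In
such a chart $G^i=\Proj y^i$, where the \emph{projective factor} $\Proj$
is positively $1$-homogeneous in $y$. An affine change of coordinates
keeps the chart adapted and does not change the function $\Proj$. We
have
\begin{equation}
  \label{lift}
  D_1=\partial_{x^1}-p\,y^i\partial_{y^i}-\Proj\,\partial_{y^1},
  \qquad\text{where}\quad p:=\Proj_{y^1},
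\end{equation}
and $y^ip_{y^i}=0$ by homogeneity. A projectively flat metric of
constant flag curvature $\lambda$ satisfies Berwald's equation
\cite[Lemma 8.2.1]{ChSh}
\begin{equation}
  \label{berwald}
  \Proj_{x^k}=\Proj\,\Proj_{y^k}-\lambda E_{y^k}.
\end{equation}

\begin{example}
  \label{funk}
  The \textbf{standard Funk plane} is the open unit disk with
  \[
    \F(x,y)=\frac{\sqrt{(1-|x|^2)|y|^2+\langle x,y\rangle^2}
      \pm\langle x,y\rangle}{1-|x|^2}.
  \]
  It is projectively flat with $\lambda=-\frac14$, and at the origin
  $\F(0,y)=|y|$ and $\Proj(0,y)=\pm\frac12|y|$.
\end{example}

\begin{example}
  \label{bs}
  The \textbf{Bryant--Shen spheres} $(\mathbb S^2,\F_\alpha)$,
  $|\alpha|<\frac\pi2$, are projectively flat with $\lambda=1$
  (\cite{Bryant}, \cite[Example 7.1]{Shen}). In a suitable adapted chart
  $\F_\alpha(0,y)=|y|\cos\alpha$ and $\Proj(0,y)=|y|\sin\alpha$. The
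  value $\alpha=0$ gives the round sphere.
\end{example}

\section{Holonomy group and tangent vector fields}

The \emph{indicatrix} $\I_xM=\{y\in T_xM:\F(x,y)=1\}$ is diffeomorphic
to $\mathbb S^1=\mathbb R/2\pi\mathbb Z$. The \emph{holonomy group}
$\Hol_x(M)$ consists of the diffeomorphisms of $\I_xM$ given by parallel
translation along piecewise smooth loops at $x$. Diffeomorphisms and
vector fields carry the $C^\infty$ topology, that of uniform convergence
of each derivative. We identify a vector field
$X(\theta)\frac{d}{d\theta}\in\Vect$ with the periodic function $X$, so
that $[X,Y]=XY'-X'Y$.

Let $H$ be any subgroup of $\Diffp$. A \emph{path} in $H$ is a family
$\varphi_t\in H$, defined for small $|t|$ and smooth in $(t,\theta)$,
with $\varphi_0=\mathrm{id}$. Its \emph{velocity} is
$\partial_t\varphi_t|_{t=0}\in\Vect$. We write $T(H)$ for the set of all
velocities and $\h$ for the closure of $T(H)$.

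\begin{lemma}
  \label{algebra}
  The set $\h$ is a Lie subalgebra of $\Vect$. If a family $Z_s\in\h$ is
  smooth in $(s,\theta)$, then $\partial_sZ_s\in\h$.
\end{lemma}

\begin{proof}
  Let $\varphi_t$, $\psi_t$ be paths with velocities $X$, $Y$. The path
  $\varphi_{at}\circ\psi_{bt}$ has velocity $aX+bY$, so $\h$ is a closed
  linear subspace. It therefore contains the difference quotients of
  $Z_s$ and their limit $\partial_sZ_s$. Apply this to
  $Z_s=(Y\circ\varphi_s)/\varphi_s'$, the velocity of
  $t\mapsto\varphi_s^{-1}\circ\psi_t\circ\varphi_s$. At $s=0$ we get
  $[X,Y]\in\h$, and continuity of the bracket gives $[\h,\h]\subset\h$.
\end{proof}

\section{The group $\Diffp$ and its dense subgroups}

\begin{lemma}
  \label{fourier}
  If $\h$ contains $1$, $\cos\theta$ and $\cos2\theta$, then $\h=\Vect$.
\end{lemma}

\begin{proof}
  Since $[1,X]=X'$, it also contains $\sin\theta$ and $\sin2\theta$. By
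  $[e^{i\theta},e^{in\theta}]=i(n-1)e^{i(n+1)\theta}$ and induction,
  $\h+i\h$ contains $e^{in\theta}$ for all $n\ge0$. Thus $\h$ contains
  all real trigonometric polynomials. These are dense, as the Fourier
  series of a smooth function converges to it with all derivatives.
\end{proof}

A closed subset of a Banach space need not have a point nearest to a
given point. Ekeland's principle \cite{Ekeland} provides a substitute.
We include its usual proof.

\begin{lemma}
  \label{ekeland}
  Let $(S,d)$ be a complete metric space, $f\colon S\to[0,\infty)$ a
  continuous function and $g_0\in S$. There is $g\in S$ such that
  $f(g)\le f(g_0)$ and $f(g)\le f(u)+\frac12d(u,g)$ for all $u\in S$.
\end{lemma}

\begin{proof}
  The set $K(v)=\{u: f(u)+\frac12d(u,v)\le f(v)\}$ is closed and
  contains $v$, and $u\in K(v)$ implies $K(u)\subset K(v)$. Choose
  $g_{n+1}\in K(g_n)$ with $f(g_{n+1})\le\inf_{K(g_n)}f+2^{-n}$. For
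  $u\in K(g_{n+1})$ we have
  $\frac12d(u,g_{n+1})\le f(g_{n+1})-f(u)\le2^{-n}$. Hence the nested
  sets $K(g_n)$ have exactly one common point $g$. Then $g\in K(g_0)$
  and $K(g)=\{g\}$, which gives both assertions.
\end{proof}

\begin{proposition}
  \label{dense}
  If $\h=\Vect$, then $H$ is dense in $\Diffp$.
\end{proposition}

\begin{proof}
  Fix $k\ge1$, and let $B$ be the Banach space of $2\pi$-periodic $C^k$
  functions with the $C^k$ norm $\|\cdot\|_k$. The lifts to $\mathbb R$
  of the elements of $\Diffp$ lie in the open convex subset
  $\Omega=\{g:g'>0\}$ of the affine space $\mathrm{id}+B$. Let $S$ be
  the closure in $\mathrm{id}+B$ of the set of all lifts of elements of
  $H$. As $k$ is arbitrary, it suffices to prove $\Omega\subset S$. The
  set $S\cap\Omega$ is nonempty and closed in the connected set
  $\Omega$, so we need only show that it is open.

  Let $g_0\in S\cap\Omega$, choose $r>0$ so that $\Omega$ contains the
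  ball of radius $2r$ about $g_0$, and let $\|h-g_0\|_k<r$. Lemma
  \ref{ekeland}, with $f(u)=\|h-u\|_k$, gives $g\in S$ such that
  $\rho:=\|h-g\|_k<r$ and
  \begin{equation}
    \label{nearest}
    \rho\le\|h-u\|_k+\tfrac12\|u-g\|_k\qquad\text{for all }u\in S.
  \end{equation}
  Suppose that $\rho>0$. Since $\|g-g_0\|_k<2r$, we have $g\in\Omega$.
  So $g$ is a $C^k$ diffeomorphism, and $X\mapsto X\circ g$ is a bounded
  invertible linear operator on $B$. By hypothesis $T(H)$ is dense in
  $\Vect$, hence in $B$. Therefore some path $\varphi_t$ in $H$ has a
  velocity $X$ with
  \[
    \|X\circ g-(h-g)\|_k\le\tfrac14\rho .
  \]
  Lift the path to $\mathbb R$ with $\varphi_0=\mathrm{id}$. The map
  $u\mapsto\varphi_t\circ u$ is continuous on $\mathrm{id}+B$ and
  preserves the set of lifts of elements of $H$, so
  $u_t:=\varphi_t\circ g\in S$. By Taylor's formula
  $\varphi_t=\mathrm{id}+tX+O(t^2)$, and hence
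  $u_t=g+tX\circ g+O(t^2)$, in the $C^k$ norm. For small $t>0$ this
  gives
  \[
    \|h-u_t\|_k\le\rho-\tfrac34t\rho+O(t^2),\qquad
    \|u_t-g\|_k\le\tfrac54t\rho+O(t^2).
  \]
  Now (\ref{nearest}) yields $\rho\le\rho-\frac18t\rho+O(t^2)$, a
  contradiction. Thus $h=g\in S$, and $S\cap\Omega$ contains the ball of
  radius $r$ about $g_0$.
\end{proof}

\section{Holonomy of projectively flat surfaces of constant curvature}

Let $(M,\F)$ be projectively flat of constant curvature $\lambda$, and
take an adapted chart centered at $x_0$. Let $\Phi_s$ and $\Psi_t$ be
the flows of $D_1$ and $D_2$. For small $|s|$ and $|t|$, parallel
translation around the rectangle with vertices $(0,0)$, $(s,0)$,
$(s,t)$, $(0,t)$ is
\[
  \tau_{s,t}=\Psi_{-t}\circ\Phi_{-s}\circ\Psi_t\circ\Phi_s
  \big|_{\I_{x_0}M}\in\Hol_{x_0}(M).
\]
This family is smooth in all variables, and $\tau_{s,0}=\mathrm{id}$.

\begin{proposition}
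  \label{rect}
  The velocity $W_s=\partial_t\tau_{s,t}|_{t=0}$ satisfies
  \[
    \partial_sW_s=f_s\,\xi\quad\text{on }\I_{x_0}M,\qquad\text{where}\quad
    f_s=\exp\Big(3\int_0^s p\circ\Phi_\sigma\,d\sigma\Big).
  \]
\end{proposition}

\begin{proof}
  The chain rule gives $W_s=\Phi_s^*D_2-D_2$, so
  $\partial_sW_s=\Phi_s^*[D_1,D_2]=\Phi_s^*\xi$. Put
  $\omega=dy^1\wedge dy^2$. By (\ref{curv}), the field $\xi$ is tangent
  to each punctured plane $T_xM\setminus\{0\}$ and is determined there
  by
  \begin{equation}
    \label{ham}
    \iota_\xi\,\omega=-\lambda\,dE .
  \end{equation}
  Regard $\Phi_s$ as a map from the plane over $(0,0)$ to the plane over
  $(s,0)$. By (\ref{lift}) it is the solution map of the equation
  $dy/ds=-p\,y-(\Proj,0)$, whose right side has divergence $-2p-p=-3p$
  with respect to $y$. Liouville's formula for the Jacobian gives
  $\Phi_s^*\omega=\omega/f_s$. Since $\Phi_s^*E=E$, pulling back
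  (\ref{ham}) shows that $\Phi_s^*\xi/f_s$ also satisfies (\ref{ham}).
  Hence $\Phi_s^*\xi=f_s\,\xi$.
\end{proof}

We can now prove the main theorem of \cite{MN}.

\begin{theorem}
  \label{main}
  Let $(M,\F)$ be a simply connected, projectively flat Finsler
  $2$-manifold of constant flag curvature $\lambda\ne0$. Suppose that at
  some point $x_0\in M$
  \begin{enumerate}
  \item[\emph{A)}] $\F(x_0,y)=\lVert y\rVert$ is a Euclidean norm, and
  \item[\emph{B)}] $\Proj(x_0,y)=c\,\lVert y\rVert$ for a real constant
    $c\ne0$.
  \end{enumerate}
  Then $\overline{\Hol_{x_0}(M)}$ is the group of all orientation
  preserving diffeomorphisms of $\I_{x_0}M$. In particular it is
  isomorphic to $\Diffp$.
\end{theorem}

\begin{proof}
  After an affine change of the adapted chart we may assume that $x_0=0$
  and $\lVert y\rVert^2=(y^1)^2+(y^2)^2$. Identify $\I_{x_0}M$ with
  $\mathbb S^1$ by $y=(\cos\theta,\sin\theta)$. Being simply connected,
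  $M$ can be oriented, and this orients the indicatrices. The parallel
  translations along the initial arcs of a curve form a continuous
  family of diffeomorphisms starting at the identity, so they preserve
  these orientations. Hence $H=\Hol_{x_0}(M)$ and its closure lie in
  $\Diffp$.

  On $\I_{x_0}M$ we have $\xi=\lambda\frac{d}{d\theta}$ and
  $E_{y^1y^1}=1$ by A), and $p=c\cos\theta$ by B). Since $W_s\in T(H)$
  and $\lambda\ne0$, Proposition \ref{rect} and Lemma \ref{algebra} show
  that $f_s$ and its $s$-derivatives belong to $\h$. By (\ref{lift}) and
  the $y^1$-derivative of (\ref{berwald}),
  \[
    D_1p=\Proj_{x^1y^1}-\Proj\,\Proj_{y^1y^1}=p^2-\lambda E_{y^1y^1}.
  \]
  So at $s=0$ we find
  \[
    f_s=1,\qquad \partial_sf_s=3p=3c\cos\theta,\qquad
    \partial_s^2f_s=9p^2+3D_1p=12c^2\cos^2\theta-3\lambda .
  \]
  As $c\ne0$, the space $\h$ contains $1$, $\cos\theta$ and
  $\cos2\theta$. By Lemma \ref{fourier} and Proposition \ref{dense}, $H$
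  is dense in $\Diffp$.
\end{proof}

We remark that the coefficients of $\partial_s^2f_s$ agree with the
second covariant derivative of the curvature computed in \cite{MM}. The
preprint \cite{MN} displays different coefficients, which lead to the
same linear span. Simple connectivity was used only to orient $M$.
Moreover, the proof applies unchanged to the subgroup generated by the
$\tau_{s,t}$ with $|s|,|t|<\varepsilon$, so arbitrarily small rectangles
at $x_0$ already generate a dense subgroup.

Conditions A) and B) hold at the origin in Example \ref{funk} with
$c=\pm\frac12$, and in Example \ref{bs} with $c=\tan\alpha$ when
$\alpha\ne0$. This gives the following consequence, also due to
\cite{MN}.

\begin{corollary}
  For the standard Funk plane, and for the Bryant--Shen $2$-spheres with
  $\alpha\ne0$, the closure of the holonomy group is isomorphic to
  $\Diffp$.
\end{corollary}

\end{document}
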